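\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Ellipticity of principal $\G_m$-bundles via formal arcs]{Gromov's ellipticity of principal $\G_m$-bundles via formal arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 \emph{Mathematics Subject Classification} Primary 14M20; Secondary 32Q56}
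\keywords{Gromov ellipticity, spray, uniformly rational variety, formal arc}

\begin{abstract}
We give a short proof of Kaliman's theorem on the algebraic ellipticity of nontrivial principal $\G_m$-bundles over complete stably uniformly rational varieties.
\end{abstract}
\maketitle

\section{Introduction}\label{int}

The ground field $\bk$ is algebraically closed and has characteristic zero. Varieties are smooth and irreducible, the topology is that of Zariski, and sprays and ellipticity are understood in the algebraic sense. A variety $X$ is \emph{uniformly rational} if it is covered by copies of open subsets of an affine space. It is \emph{stably uniformly rational} if some product $X\times\A^l$ has such a covering. Arzhantsev, Kaliman and Zaidenberg \cite{AKZ24} showed that a complete variety of the latter kind is elliptic. They also proved that an ample or anti-ample line bundle on a complete uniformly rational variety is elliptic after removal of its zero section. Kaliman \cite{Kal25} then dispensed with the positivity assumption.

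\begin{thm}[Kaliman]\label{int.t1}
If $X$ is complete and stably uniformly rational, then the total space $Y$ of any nontrivial principal $\G_m$-bundle over $X$ is elliptic.
\end{thm}

The proof in \cite{Kal25} rests on a criterion from \cite{KZ23,AKZ24}; see \cite[Lemma 4.1]{DKZ26} for a recent criterion of the same type. Near each point of $X$ it calls for a family of complete rational curves on which the bundle has nonzero degree. Most of \cite{Kal25} is devoted to producing these families. This is done first for surfaces, by a study of contractible weighted graphs, and then by induction on the dimension, using resolution of indeterminacies and flattening.

The proof below uses neither the criterion nor the families, and it is the same in all dimensions. Here is the idea for a uniformly rational $X$. By completeness, a chart of $X$ extends to a morphism $\Omega\to X$, where $\Omega\subset\A^n$ has complement of codimension at least $2$. This morphism lifts to $f:\Omega\to Y$. For every integer $m\neq0$ the map $(w,t)\mapsto t^mf(w)$ is \'etale over the chart. As a rational map $\A^{n+1}\dashrightarrow Y$, it can fail to be regular along only one divisor, the hyperplane $t=0$. We remove this defect by a change of variables. Since the bundle is nontrivial, there are $m\ne0$ and a vector of Laurent series $c(t)$ such that $t^mf(c(t))$ has a limit in $Y$ at $t=0$. If $p(t)$ is the truncation of $c(t)$ at a high order $N$, then
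\[
F(z,t)=t^m f\bigl(p(t)+t^Nz\bigr)
\]
is regular outside a subset of codimension at least $2$ in $\A^{n+1}$. The complement of such a subset has plenty of sprays, and $F$ carries them to $Y$.

Transporting sprays from such a complement is the way ellipticity of the base $X$ is proved by Banecki \cite[Section 1]{Ban24} and Kaliman \cite{Kal26}. It goes back to Gromov \cite[Section 3.5]{Gro89} and to L\'arusson's observation on retracts recorded in \cite{Kal25}. What we add is the map $F$, which also covers the direction of the fibers.

Section \ref{pre} recalls two general facts about sprays. The first, that ellipticity is a local property, is also used in \cite{Kal25}, and it is the only result beyond textbook algebraic geometry that our proof takes for granted. Section \ref{arc} contains two lemmas on arcs, and Section \ref{main} contains the proof of Theorem \ref{int.t1}.

\section{Preliminaries}\label{pre}

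By Hilbert's Theorem 90, a principal $\G_m$-bundle $Y\to X$ for the \'etale topology is the complement of the zero section in a line bundle on $X$. We denote the action of $\lambda\in\G_m$ by $y\mapsto\lambda y$. A morphism is \emph{submersive} at a point if its differential there is onto. An open subset of $\A^n$ is \emph{big} if its complement contains no divisor.

\begin{defi}\label{pre.d1}
Let $V$ be an open subset of a variety $Y$. A \emph{spray} on $V$ with values in $Y$ is a morphism $s:E\to Y$, where $E$ is a vector bundle on $V$, such that $s(0_v)=v$ for all $v\in V$. It is \emph{dominating at} $y\in V$ if $s|_{E_y}$ is submersive at $0_y$. One calls $Y$ \emph{elliptic} if there is a spray with $V=Y$ that is dominating at all points.
\end{defi}

The next statement is part of \cite[Theorem 1.1]{KZ24}. It relies on Gromov's Localization Lemma \cite[3.5.B]{Gro89}, whose proof was corrected in \cite[Corollary 2.2]{KZ25}.

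\begin{thm}[Gromov, Kaliman--Zaidenberg]\label{pre.t1}
A variety $Y$ is elliptic provided that every $y\in Y$ has a neighborhood carrying a spray with values in $Y$ that is dominating at $y$.
\end{thm}

The second fact is due to Gromov \cite{Gro89}; see also \cite{FKZ16}. We include the standard argument.

\begin{lem}\label{pre.l1}
Let $\Omega\subset\A^n$ be a big open subset and $w_0\in\Omega$. Then there is a spray $S:\Omega\times\A^n\to\Omega$ dominating at $w_0$.
\end{lem}

\begin{proof}
Let $Z=\A^n\setminus\Omega$ and let $\bar Z$ be its closure in $\PP^n$. Since $w_0\notin\bar Z$ and $\dim\bar Z\le n-2$, a general line through $w_0$ misses $\bar Z$. So we can choose affine coordinates, with basis $e_1,\dots,e_n$, such that $w_0=0$ and the closures of the axes miss $\bar Z$. The projection $\pi_j:\A^n\to\A^{n-1}$ along $e_j$ then induces a morphism $\bar Z\to\PP^{n-1}$ whose image is closed and does not contain $0$. Hence there is a polynomial $h_j$ vanishing on $\pi_j(Z)$ with $h_j(0)=1$. The automorphisms
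\[
\theta_{j,a}(w)=w+a\,h_j(\pi_j(w))\,e_j,\qquad a\in\bk,
\]
of $\A^n$ fix $Z$ pointwise and therefore preserve $\Omega$. Put $S(w,a_1,\dots,a_n)=\theta_{1,a_1}\circ\dots\circ\theta_{n,a_n}(w)$. Then $S(w,0)=w$, and $\partial S/\partial a_j=e_j$ at $(w_0,0)$.
\end{proof}

\section{Formal arcs}\label{arc}

An \emph{arc} in a variety $Y$ is a morphism $\Spec\bk[[t]]\to Y$. As $Y$ is separated, the set $Y(\bk[[t]])$ of arcs is a subset of $Y(\bk((t)))$. If $Y$ is a principal $\G_m$-bundle, then the element $t$ of $\G_m(\bk((t)))$ acts on the larger set. The nontriviality of the bundle enters only through the following lemma.

\begin{lem}\label{arc.l1}
Let $Y\to X$ be a nontrivial principal $\G_m$-bundle and let $\sigma:U\to Y$ be a section over a nonempty open set $U\subset X$. Then there are an integer $m\neq0$ and a point $\gamma\in U(\bk((t)))$ such that $t^m\sigma(\gamma)$ is an arc in $Y$.
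\end{lem}

\begin{proof}
View $\sigma$ as a rational section of the associated line bundle. Its divisor is nonzero, since the bundle is nontrivial. So there is a prime divisor $D$, necessarily a component of $X\setminus U$, with $m:=-\ord_D\sigma\neq0$. Take a smooth point $q$ of $D$ lying on no other component of $X\setminus U$. Choose local parameters $u_1,\dots,u_d$ of $X$ at $q$ such that $u_1$ is a local equation of $D$. Near $q$ the section $\tau=u_1^m\sigma$ has neither zeros nor poles, so it is a regular section of $Y$ there.

Let $\gamma$ be the arc in $X$ centered at $q$ and given by $u_1=t$, $u_2=\dots=u_d=0$. Since $X\setminus U$ coincides with $\{u_1=0\}$ near $q$, we have $\gamma\in U(\bk((t)))$. Finally, $t^m\sigma(\gamma)=\tau(\gamma)$ is an arc in $Y$.
\end{proof}

\begin{nota}\label{arc.n1}
For $c\in\bk((t))^n$ and $N\ge0$, let $p_N\in\bk[t,t^{-1}]^n$ be the sum of the terms of $c$ of degree less than $N$. The formula
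\[
\alpha_N(z,t)=\bigl(p_N(t)+t^Nz,\ t\bigr)
\]
defines an automorphism of $\A^n\times\G_m$. We regard $\A^n\times\G_m$ as the complement of the hyperplane $H=\{t=0\}$ in $\A^{n+1}$.
\end{nota}

Rescaling by a high power of a function is the device behind the Localization Lemma, and an estimate of denominators similar to the one below appears in \cite[Section 2]{Ban24}.

\begin{lem}\label{arc.l2}
Let $g:O\to Y$ be a morphism from an open subset $O\subset\A^n\times\G_m$ to a variety $Y$. Let $c\in\bk((t))^n$ be such that $(c,t)\in O(\bk((t)))$ and $g(c,t)$ is an arc in $Y$. Then for all large $N$ the rational map $g\circ\alpha_N:\A^{n+1}\dashrightarrow Y$ is regular at the generic point of $H$.
\end{lem}

\begin{proof}
Let $Y'\subset Y$ be an affine open set containing the center of the arc, and hence the whole arc. Let $y_1,\dots,y_l$ generate the algebra $\bk[Y']$. The functions $y_j\circ g$ are regular on the open set $g^{-1}(Y')$, of which $(c,t)$ is a $\bk((t))$-point. Thus $y_j\circ g=P_j/Q$, where $P_j$ and $Q$ are polynomials on $\A^{n+1}$ and $Q(c,t)\neq0$. Since $y_j(g(c,t))\in\bk[[t]]$, we have
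\[
\ord_tP_j(c,t)\ \ge\ e:=\ord_tQ(c,t).
\]
The coordinates of $p_N+t^Nz-c$ lie in $t^N\bk[z][[t]]$. So $p_N+t^Nz$ tends to $c$ as $N\to\infty$ in the $t$-adic topology of the field $\bk(z)((t))$. Polynomials are continuous in this topology. Hence, for large $N$,
\[
\ord_t(Q\circ\alpha_N)=e\quad\text{and}\quad\ord_t(P_j\circ\alpha_N)\ge e,\qquad j=1,\dots,l.
\]
On $\bk(z,t)$ the valuation $\ord_t$ is the order of vanishing along $H$. Therefore all the coordinates $y_j\circ g\circ\alpha_N$ of the map $g\circ\alpha_N:\A^{n+1}\dashrightarrow Y'$ are regular at the generic point of $H$.
\end{proof}

\section{Main Theorem}\label{main}

Following \cite{Ban24}, we call $X$ \emph{uniformly retract rational} if it is covered by nonempty open sets $U$ that admit morphisms
\begin{equation}\label{main.eq1}
U\xrightarrow{\ \iota\ }W\xrightarrow{\ r\ }X,\qquad r\circ\iota=\id_U,
\end{equation}
with $W$ open in some $\A^n$. (Replacing $W$ by $r^{-1}(U)$, one may also ask that $r(W)=U$.) Working with this class lets us treat the stable case at no extra cost.

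\begin{thm}\label{main.t1}
If $X$ is complete and uniformly retract rational, and $\beta:Y\to X$ is a nontrivial principal $\G_m$-bundle, then $Y$ is elliptic.
\end{thm}

We first construct the map $F$ described in the Introduction.

\begin{prop}\label{main.p1}
Let $\beta:Y\to X$ be as in Theorem \ref{main.t1} and $U$ as in \eqref{main.eq1}. Then there are a big open subset $\Omega'\subset\A^{n+1}$ and morphisms
\[
U\xrightarrow{\ \kappa\ }\Omega'\xrightarrow{\ F\ }Y
\]
such that $\sigma=F\circ\kappa$ is a section of $\beta$ over $U$ and $F$ is submersive at every point of $\kappa(U)$.
\end{prop}

\begin{proof}
Since $X$ is complete, the valuative criterion of properness extends $r$ to a morphism $r:\Omega\to X$, where $\Omega\supset W$ is a big open subset of $\A^n$. As $\Pic\Omega=0$, the bundle $r^*Y$ has a section. In other words, $r=\beta\circ f$ for some morphism $f:\Omega\to Y$. Then $\sigma:=f\circ\iota$ is a section of $\beta$ over $U$. Take $m$ and $\gamma$ for this section from Lemma \ref{arc.l1}, and define
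\[
g:\Omega\times\G_m\to Y,\qquad g(w,t)=t^mf(w).
\]

For every $x\in U$ the map $g$ is submersive at $(\iota(x),1)$. Indeed, in the trivialization $\beta^{-1}(U)\simeq U\times\G_m$ given by $\sigma$, the composition $g\circ(\iota\times\id)$ is the map $(x,t)\mapsto(x,t^m)$. This map is \'etale because $m\ne0$ and the characteristic is zero.

Put $c=\iota(\gamma)\in\Omega(\bk((t)))$. Then $g(c,t)=t^m\sigma(\gamma)$ is an arc in $Y$. By Lemma \ref{arc.l2} we can fix $N$ such that the rational map
\[
F=g\circ\alpha_N:\A^{n+1}\dashrightarrow Y
\]
is regular at the generic point of $H$. It is also regular on $\alpha_N^{-1}(\Omega\times\G_m)$, whose complement in $\A^{n+1}\setminus H$ contains no divisor. Hence the domain of definition $\Omega'$ of $F$ is big.

Let $\kappa(x)=\alpha_N^{-1}(\iota(x),1)$. Then $F(\kappa(x))=g(\iota(x),1)=\sigma(x)$. Since $\alpha_N$ is an automorphism of $\A^n\times\G_m$ and $g$ is submersive at $(\iota(x),1)$, the map $F$ is submersive at $\kappa(x)$.
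\end{proof}

\begin{proof}[Proof of Theorem \ref{main.t1}]
Let $y_0\in Y$ and $x_0=\beta(y_0)$. Choose $U\ni x_0$ as in \eqref{main.eq1} and apply Proposition \ref{main.p1}. Lemma \ref{pre.l1} gives a spray $S:\Omega'\times\A^{n+1}\to\Omega'$ dominating at $\kappa(x_0)$. The map $(x,\lambda)\mapsto\lambda\sigma(x)$ is an isomorphism from $U\times\G_m$ onto $\beta^{-1}(U)$, so we can define a morphism
\[
s:\beta^{-1}(U)\times\A^{n+1}\to Y,\qquad s(\lambda\sigma(x),a)=\lambda\,F\bigl(S(\kappa(x),a)\bigr).
\]
It is a spray, because $s(\lambda\sigma(x),0)=\lambda F(\kappa(x))=\lambda\sigma(x)$. Write $y_0=\lambda_0\sigma(x_0)$. The map $S(\kappa(x_0),\cdot)$ is submersive at $0$, the map $F$ is submersive at $\kappa(x_0)$, and $\lambda_0$ acts as an automorphism of $Y$. Thus $s$ is dominating at $y_0$, and $Y$ is elliptic by Theorem \ref{pre.t1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{int.t1}]
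Let $X\times\A^l$ be uniformly rational and $x_0\in X$. Choose a neighborhood $W$ of $(x_0,0)$ isomorphic to an open subset of an affine space. The set $U=\{x\in X:(x,0)\in W\}$, the map $\iota(x)=(x,0)$ and the projection $r:W\to X$ satisfy \eqref{main.eq1}. So Theorem \ref{main.t1} applies.
\end{proof}

\begin{rem}\label{main.r1}
A variety is \emph{retract rational} if at least one nonempty open subset $U$ admits morphisms as in \eqref{main.eq1}. This property passes to nonempty open subsets. The main theorem of \cite{Ban24} says that a smooth quasi-projective retract rational variety is uniformly retract rational. Applying it to the members of an affine open covering, we see that Theorem \ref{main.t1} holds for every smooth complete retract rational $X$, and in particular for every smooth complete stably rational $X$. Banecki's theorem is not needed for Theorem \ref{int.t1}.
\end{rem}

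\end{document}
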